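\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Carleson measures for curves]{Pointwise domination and Carleson measures\\ for the adjoint restriction operator to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{42B10}
\keywords{Fourier restriction to curves, testing conditions, endpoint estimates}

\begin{abstract}
Let $q>\lfloor (d+1)^2/4\rfloor+2$. We prove that the Fourier extension of an $L^q$ function on a nondegenerate curve in $\R^d$ is dominated at every point by a supremum of translated Knapp examples with $\ell^q$ coefficients. For these $q$ we thereby characterize all measures for which the extension operator is of weak type $(q,q)$, and all measures for which its maximal truncation is of strong type $(q,q)$. For $d\ge4$ this gives the endpoint estimate over every compact real analytic hypersurface. We also show that a lower bound on $q$ of order $d^2$ is necessary.
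\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\gamma:[0,1]\to\R^d$ be a smooth curve such that
\begin{equation}\label{nonv}
\det(\gamma'(t),\dots,\gamma^{(d)}(t))\ne0,\qquad 0\le t\le1.
\end{equation}
We write $e_x(t)=e^{ix\cdot\gamma(t)}$ and set
\[
Tf(x)=\int_0^1fe_x\,dt,\qquad T_*f(x)=\sup_J\Big|\int_Jfe_x\,dt\Big|,
\]
where the supremum is over the intervals $J\subset[0,1]$. We ask for which positive Borel measures $\mu$ on $\R^d$ these operators map $L^q[0,1]$ to $L^q(\mu)$ or to $L^{q,\infty}(\mu)$.

This diagonal case is the endpoint of the restriction problem for curves. For Lebesgue measure the $L^p$--$L^q$ range was found by Drury \cite{Drury}, and it ends at $p=q=(d^2+d+2)/2$. At that point the strong type estimate is false for the moment curve \cite{ACK}. The weak type estimate is false for the circle \cite{BCSS}, whereas Bak, Oberlin and Seeger \cite{BOS09,BOS13} proved it for $d\ge3$. Ham and Lee \cite{HL} considered measures with $\mu(B(x,r))\lesssim r^\alpha$ and obtained estimates off the critical line. Ham, Ko and Lee \cite{HKL} showed that the resulting range is optimal for the sphere, apart from the critical cases, which they left open for $d\ge3$. For the circle see \cite{GS,BCSV}. Recent weighted $L^2$ estimates for fractal measures are in \cite{decay}, and wave envelope estimates, which carry an $R^\epsilon$ loss, are in \cite{JO}.

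Our main result makes no reference to a measure. For an interval $I\subset[0,1]$ we set
\begin{gather*}
\|x\|_I=|I|\sup_{t\in I}|x\cdot\gamma'(t)|,\qquad I^*=\{x:\|x\|_I\le1\},\\
h_I(x)=\max\{|J|:J\subset I \text{ is an interval},\ x\in J^*\}.
\end{gather*}
Thus $I^*$ is the Knapp box of the arc $\gamma(I)$. We have $h_I\sim T_*\chi_I$ (Lemma \ref{basic}), so $h_I(\cdot-y)$ is the size of the Knapp example $T_*(\chi_Ie_{-y})$, tail included. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $[0,1]$, and let
\[
q_d=\lfloor (d+1)^2/4\rfloor+2 .
\]

\begin{thm}\label{main}
Let $\gamma$ satisfy \eqref{nonv} and let $q_d<q<\infty$. For each $f\in L^q[0,1]$ there are countably many numbers $a_\nu\ge0$, intervals $I_\nu\subset[0,1]$ and points $y_\nu\in\R^d$ such that
\begin{equation}\label{dom}
T_*f(x)\le\sup_\nu a_\nu h_{I_\nu}(x-y_\nu)\quad\text{for all }x\in\R^d
\end{equation}
and $\sum_\nu a_\nu^q|I_\nu|\le C\|f\|_q^q$. More generally, for every weight $w\ge0$,
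\begin{equation}\label{coef}
\sum_\nu a_\nu^q|I_\nu|\inf_{I_\nu}w\le C\int_0^1|f|^q\,\mathcal Mw\,dt .
\end{equation}
The constant $C$ depends only on $\gamma$ and $q$.
\end{thm}

\noindent{\it General measures.} For a positive Borel measure $\mu$ we define
\[
K_q(\mu)=\sup_{I,y}|I|^{q-1}\mu(y+I^*),\qquad
\mathcal N_q\mu(t)=\sup_{I\ni t,\ y}\frac1{|I|}\int h_I(x-y)^q\,d\mu(x).
\]

\begin{thm}\label{meas}
Let $\gamma$ satisfy \eqref{nonv} and let $q_d<q<\infty$. Then, uniformly in $\mu$,
\begin{gather}
\|T\|^q_{L^q\to L^{q,\infty}(\mu)}\sim\|T_*\|^q_{L^q\to L^{q,\infty}(\mu)}\sim K_q(\mu),\label{weak}\\
\|T_*\|^q_{L^q\to L^q(\mu)}\sim\sup_{I,y}\frac1{|I|}\int\big(T_*(\chi_Ie_{-y})\big)^q\,d\mu\sim\|\mathcal N_q\mu\|_\infty,\label{strong}\\
\int(T_*f)^q\,d\mu\lesssim\int_0^1|f|^q\,\mathcal M(\mathcal N_q\mu)\,dt.\label{stein}
\end{gather}
\end{thm}

No regularity or dimensional hypothesis is imposed on $\mu$. The equivalence \eqref{strong} is a $T(1)$ theorem, and \eqref{stein} is an $L^q$ inequality of the kind which Stein's conjecture predicts in $L^2$; see \cite{BCSV}, and \cite{Cairo} for the failure of that conjecture. For the untruncated operator $T$ we assert only that the condition in \eqref{strong} is sufficient.

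\medskip\noindent{\it Fractal measures and hypersurfaces.} Let $T_\lambda f(x)=Tf(\lambda x)$. For $0<\alpha\le d$ and $k=d+1-\lceil\alpha\rceil$ the exponent of \cite{HL} is
\[
\beta(\alpha)=(\alpha+1-\lceil\alpha\rceil)k+\sum_{k<i\le d}i .
\]

\begin{thm}\label{appl}
Let $\gamma$ satisfy \eqref{nonv} and let $\lambda\ge1$.

$(i)$ Suppose that $\mu(B(x,r))\lesssim r^\alpha$ and $\beta(\alpha)+1>q_d$. Then
\[
\|T_\lambda f\|_{L^{q,\infty}(\mu)}\lesssim\lambda^{-\alpha/q}\|f\|_q,\qquad q=\beta(\alpha)+1,
\]
and $\|T_\lambda f\|_{L^q(\mu)}\lesssim\lambda^{-\alpha/q}\|f\|_p$ if $q>\beta(\alpha)+1$ and $1/p+\beta(\alpha)/q=1$.

$(ii)$ Let $d\ge4$, and let $S$ be a compact embedded $C^2$ hypersurface which has a uniformly bounded number of transversal intersections with each line. Then
\[
\|T_\lambda f\|_{L^q(S)}\lesssim\lambda^{-(d-1)/q}\|f\|_q,\qquad q=(d^2+d)/2 .
\]
\end{thm}

The case $\alpha=d\ge3$ of $(i)$ contains the weak type theorem of Bak, Oberlin and Seeger. Part $(ii)$ applies to real analytic hypersurfaces and to $C^2$ boundaries of convex bodies. Interpolated with the $L^1$--$L^\infty$ bound, it gives the critical cases of \cite{HKL} for $d\ge4$. It does not give them for $d=3$, where the critical exponent equals $q_3=6$.

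The multilinear estimate behind the proof needs only $q>2d$. However, Theorem \ref{main} is false in that range when $d$ is large.

\begin{prop}\label{counter}
Let $\gamma(t)=(t,\dots,t^d)$, $k=\lfloor d/2\rfloor$ and $2<q<k(k+1)/2+1$. Then $\|T\|_{L^q\to L^{q,\infty}(\mu)}$ is not bounded over the finite measures with $K_q(\mu)\le1$. In particular, the conclusion of Theorem \ref{main} fails for these $q$.
\end{prop}

\begin{rmk}
The value $q_2=4$ is optimal by \cite{BCSS}, since Lebesgue measure in the plane has $K_4<\infty$. As $d\to\infty$ the optimal threshold lies between $(1/8+o(1))d^2$ and $(1/4+o(1))d^2$. We do not know its value for any $d\ge3$.
\end{rmk}

\begin{rmk}
Theorem \ref{meas} covers all operators $f\mapsto\int_0^1e^{i\Psi(\omega,t)}f(t)dt$ in which $\Psi$ is a real polynomial in $t$ of degree at most $d$, with coefficients that are merely measurable in $\omega$. One takes for $\mu$ the distribution of the coefficients. We do not treat general smooth phases.
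\end{rmk}

The proof uses several known ideas. The $d$--linear estimate goes back to Prestini \cite{Prestini} and Christ \cite{Christ}, and the gain from separated arcs was used for endpoint estimates in \cite{BOS09}. The passage to broad intervals is a form of the arguments of Wolff \cite{Wolff} and of Bourgain and Guth \cite{BG}; the latter was applied to curves in \cite{HL}. The selection of intervals and frequencies with a Carleson packing bound follows time-frequency analysis \cite{Fefferman,Lie}, and the use of widely separated clusters resembles Tao's $\epsilon$--removal argument \cite{Tao}. The additional ingredient is Lemma \ref{pack}. It turns a count at a single scale into a count over all scales, with a loss that does not depend on the number of scales.

\emph{Outline of the paper.} Section 2 contains the proof of Theorem \ref{main}. We deduce Theorems \ref{meas} and \ref{appl} in Section 3, and construct the example for Proposition \ref{counter} in Section 4.

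Implicit constants never depend on $f$ or on the intervals involved. Intervals lie in $[0,1]$ except in Section 4, and $\langle g\rangle_I$ is the mean of $g$ over $I$.

\section{Proof of Theorem \ref{main}}

We set $d_1=\lceil d/2\rceil$, $d_2=\lfloor d/2\rfloor$ and $s_i=d_i(d_i+1)/2$, so that
\[
q_d=(s_1+1)+(s_2+1)\ge2d .
\]
We fix $0<\delta\le1/4$ with $q(1-2\delta)>2d$, an integer $N\ge1/\delta$, and $0<\epsilon\le1/10$ with
\begin{equation}\label{eps}
(1+4\epsilon)q_d+16d\epsilon/\delta<q .
\end{equation}

\subsection{Preliminaries}
We may cut $\gamma$ into finitely many short arcs and reparametrize each of them affinely by $[0,1]$. Hence we may assume that
\begin{equation}\label{dd}
\|x\|_I\sim\sum_{k=1}^d|I|^k\big|x\cdot\gamma'[t_1,\dots,t_k]\big|,\qquad
|I|^l\sup_I|x\cdot\gamma^{(l)}|\lesssim_l\|x\|_I
\end{equation}
for all $I$, all $l\ge1$ and all $t_1,\dots,t_d\in I$. The brackets denote divided differences, and repeated nodes are allowed. Indeed, fix $t_0\in I$ and set $X_k=|I|^kx\cdot\gamma^{(k)}(t_0)$ for $k\le d$. By \eqref{nonv}, $|I|^d|x|\lesssim|X|$. By Taylor's formula,
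\[
|I|^kx\cdot\gamma'[t_1,\dots,t_k]=X_k/(k-1)!+\sum_{l>k}O(|X_l|)+O(|I||X|).
\]
So the sum in \eqref{dd} is comparable to $|X|$ when $I$ is short, and $|I|^l|x\cdot\gamma^{(l)}|\lesssim|X|$ on $I$. Equally spaced nodes give $|X|\lesssim\|x\|_I$.

For $J\subset I$ we have $(|J|/|I|)^d\|x\|_I\lesssim\|x\|_J\le(|J|/|I|)\|x\|_I$. Therefore
\begin{equation}\label{hb}
|I|(1+\|x\|_I)^{-1}\le h_I(x)\lesssim|I|\,\|x\|_I^{-1/d}.
\end{equation}
A set is called \emph{$I$--separated} if $\|x-x'\|_I>1$ for any two of its points.

\begin{lem}\label{basic}
$(a)$ $T_*\chi_I\sim h_I$.

$(b)$ Let $t_1,t_2\in I$ with $|t_1-t_2|\ge|I|/18$, and let $J_i\ni t_i$ with $|J_i|\le6|I|$. Then an $I$--separated subset of $(y_1+J_1^*)\cap(y_2+J_2^*)$ has $O((|I|/|J_1|)^{s_1}(|I|/|J_2|)^{s_2})$ elements.
\end{lem}

\begin{proof}
For polynomial phases $(a)$ is essentially in \cite{ACK}. The lower bound holds because $|\int_Je_x|\ge|J|/2$ for $x\in J^*$. For the upper bound let $P=x\cdot\gamma$ and assume $h=h_I(x)<|I|$. Every subinterval $J$ of length $h$ has $\|x\|_J\ge1$, so $\sum_{k\le d}h^k|P^{(k)}|\gtrsim1$ on $I$. By \eqref{dd}, $I$ is a union of $O(1)$ intervals on each of which $|I|^m|P^{(m)}|\sim\|x\|_I$ for some $m\le d$. There the terms with $k>m$ are dominated by the $m$--th term. If $m=1$, one integration by parts gives the bound $Ch$. If $m\ge2$, Rolle's theorem gives a further splitting into $O(1)$ intervals on which $P'$ is monotone and $h^k|P^{(k)}|\gtrsim1$ for a fixed $k\le m$. Then we use van der Corput's lemma.

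For $(b)$ we take $d_1$ nodes at $t_1$ and $d_2$ nodes at $t_2$ in \eqref{dd}. This shows that $\|x\|_I$ is comparable to the Euclidean norm of the $d$ numbers $|I|^lx\cdot\gamma^{(l)}(t_i)$, $1\le l\le d_i$. On the given set these range over intervals of length $O((|I|/|J_i|)^l)$.
\end{proof}

We use two grids $\D^0,\D^1$. The intervals of generation $n\ge0$ in $\D^i$ are obtained by cutting $[0,1]$ at the points of $i/3+2^{-n}\mathbb Z$. Their lengths lie in $[2^{-n}/3,2^{-n}]$. Intervals of different generations are regarded as distinct, and an \emph{ancestor} of $I$ is an interval of the same grid and of an earlier generation which contains $I$. Every interval $J$ lies in a member of $\D=\D^0\cup\D^1$ of length at most $6|J|$.

\subsection{Broad intervals}
Let
\[
S_g(J,x)=\sup\Big\{\Big|\int g\phi e_x\Big|:\phi\in C_c^N(\operatorname{int}J),\ |\phi^{(l)}|\le|J|^{-l}\text{ for }0\le l\le N\Big\}.
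\]
Integration by parts gives $S_g(J,x)\le\sup_{J'\subset J}|\int_{J'}ge_x|$. The constant $\rho>0$ in the next definition is fixed in Lemma \ref{ends}.

\begin{defn}
An interval $J$ is \emph{$(m,v)$--broad for $g$ at $x$} if it contains $m$ intervals $J_i$, with lengths and mutual distances at least $\rho|J|$, such that $S_g(J_i,x)\ge v$. We call the $J_i$ \emph{witnesses}.
\end{defn}

\begin{lem}\label{ends}
There is $0<\rho<1/(4d)$ with the following property. If $g\in L^2(L)$ and $|\int_Lge_x|\ge v>0$, then some $J\in\D$ with $|J|\le6|L|$ is $(3d,cv(|J|/|L|)^\epsilon)$--broad for $g$ at $x$, with witnesses in $L$.
\end{lem}

\begin{proof}
Let $\Theta=\sup_{J\subset L}S_g(J,x)(|L|/|J|)^\epsilon$, which is finite since $\epsilon<1/2$. A Whitney partition of unity in $L$ shows that $\Theta\gtrsim v$. Choose $J'$ which attains at least half of the supremum, set $S=S_g(J',x)$, and choose $\phi$ with $|\int g\phi e_x|\ge S/2$. We cover $J'$ by $K$ equally spaced subintervals $J_i$ of length $2|J'|/(K+1)$ and split $\phi$ by a corresponding partition of unity. The $i$--th part of the integral is at most $C_NS_g(J_i,x)\le C_N'K^{-\epsilon}S$. The parts below $S/(4K)$ add up to at most $S/4$. So, for a large fixed $K$, at least $9d$ parts exceed $S/(4K)$. We keep every third of them, enlarge $J'$ to a member of $\D$, and take $\rho=1/(6K+6)$.
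\end{proof}

\begin{lem}\label{count}
$(a)$ A $J$--separated set of points at which $J$ is $(d,v)$--broad for $g$ has at most $C(|J|^2\langle|g|^2\rangle_J/v^2)^d$ elements. So the set of all such points is covered by that many translates of $J^*$.

$(b)$ If $J_i\subset J$ have lengths and mutual distances at least $\rho|J|$, then all but at most $d-1$ of them satisfy $S_{e_{-z}}(J_i,x)\lesssim|J|(1+\|x-z\|_J)^{-N}$.
\end{lem}

\begin{proof}
After affine changes of variables we have $J=[0,1]$, $\gamma(0)=0$ and $\|x\|_J\sim|x|$. By \eqref{dd}, $\gamma$ is bounded and $|\det(\gamma'(t_1),\dots,\gamma'(t_d))|\sim\prod_{i<j}|t_i-t_j|$. On a product of disjoint intervals the determinant has constant sign, so $(t_i)\mapsto\sum\gamma(t_i)$ is injective there, by multilinearity. If the $g_i$ are supported in intervals at mutual distances at least $\rho/2$, Plancherel's theorem thus gives $\|\prod_1^dTg_i\|_2\lesssim\prod_1^d\|g_i\|_2$. The product has bounded Fourier support, so its $\ell^2$ norm over a $J$--separated set obeys the same bound.

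We enlarge the witnesses to intervals $J_i'$ with endpoints in a fixed mesh of width at most $\rho/4$. There are $O(1)$ choices. Expanding $\phi$ in a Fourier series, we get
\[
S_g(J_i,x)\lesssim\sum_{k\in\mathbb Z}(1+|k|)^{-2}\big|T(g\chi_{J_i'}e^{2\pi ikt})(x)\big| .
\]
Now $(a)$ follows on taking the product over $i$ and then the $\ell^2$ norm.

By \eqref{dd}, at most $d-1$ of the $J_i$ contain a point with $|(x-z)\cdot\gamma'|<c|x-z|$. On the others we integrate by parts $N$ times, which proves $(b)$.
\end{proof}

\subsection{A packing lemma}
We fix one of the grids and $0<\tau<1/2$. Suppose that to each $I$ in the grid there corresponds a set $\PP(I)\subset\R^d$, which is empty unless $\langle|f|^2\rangle_I\le1$.

\begin{defn}
Let $Y\subset\PP(I)$ be finite. A triple $(b,z,\psi)\in\mathbb C\times\R^d\times L^2(I)$ \emph{represents $f$ on $Y$} if $|b|\le1$, $\|\psi\|_2^2\le|I|$, and
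\begin{equation}\label{rep}
\Big|\int_J(f-be_{-z}-\psi)e_y\Big|\le\tau|I|\qquad\text{for all intervals }J\subset I
\end{equation}
and all $y\in Y$. If $b\ne0$, we also require that \eqref{rep} holds for $y=z$ and that $z\in\PP(I')$ for an ancestor $I'$ of $I$. We extend $\psi$ by zero outside $I$.
\end{defn}

\begin{lem}\label{pack}
Let $A\ge1$. Suppose that $\#Y\,|I|\le A\|\psi\|_2^2$ whenever $(b,z,\psi)$ represents $f$ on $Y\subset\PP(I)$. Then, for every interval $Q$,
\[
\sum_{I\subset Q}\#\PP(I)\,|I|\lesssim A\log^2(A/\tau)\,|Q| .
\]
\end{lem}

\begin{proof}
We call a pair $(I,y)$ with $y\in\PP(I)$ a tile, and $y$ its frequency. It suffices to consider finitely many tiles and, passing to maximal intervals, to assume $\langle|f|^2\rangle_Q\le1$. Let $\mathcal L(I)$ be the set of tiles whose interval is $I$ or an ancestor of $I$. We claim that
\begin{equation}\label{trunc}
\sum_{\text{tiles}}|I|\le CA\log^2(n/\tau)|Q|\qquad\text{if }\#\mathcal L(I)\le n\text{ for all }I .
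\end{equation}
This implies the lemma. Indeed, take $n\sim(A/\tau)^2$ with $CA\log^2(n/\tau)\le n/2$. Order the tiles by generation, breaking ties arbitrarily, and define the depth of $(I,y)$ as its rank in $\mathcal L(I)$. Then \eqref{trunc} applies to the tiles of depth at most $n$. The intervals of the tiles of depth $n$ do not overlap and are covered $n$ times by these tiles, so their total length is at most $|Q|/2$. They contain the intervals of all remaining tiles. We repeat the argument in each of them and sum a geometric series.

\emph{Clusters.} To prove \eqref{trunc}, choose $l$ with $2^{-l}\sim c\tau^2$ and $\kappa=c\tau2^{-l}$, where $c$ is small. Set $H=2^{l+2}n/\kappa$ and $\Lambda=(nH)^{2d}$, and let $L\ge l$ be the least integer with $2^L\ge3n\Lambda^2$. Then $L\lesssim\log(n/\tau)$. We join two tiles in $\mathcal L(I)$ if their frequencies satisfy $\|y-y'\|_I\le\Lambda$, and call the connected components the clusters of $I$. Each cluster of an ancestor of $I$ lies in a cluster of $I$. If the ancestor is at least $L$ generations older, the frequencies of its cluster have diameter at most $1/\Lambda$ in $\|\cdot\|_I$.

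A pair $(I,\mathcal C)$ is active if $\mathcal C$ is a cluster of $I$ containing a tile with interval $I$. Its color consists of the generation of $I$ modulo $L$ and the number $\lfloor\log_2\#\mathcal C\rfloor$. There are $O(\log^2(n/\tau))$ colors. A predecessor of $(I,\mathcal C)$ is an active pair $(I',\mathcal C')$ of the same color such that $I'$ is an ancestor of $I$ and $\mathcal C'\subset\mathcal C$. Since $\#\mathcal C'>\#\mathcal C/2$, the clusters of any two predecessors intersect. If there is a predecessor, we choose a frequency $z$ from it. Then
\begin{equation}\label{heavy}
\|y-z\|_I\le2/\Lambda\quad\text{for every frequency $y$ of every predecessor.}
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto $\mathbb Ce_{-z}$. If there is no predecessor, let $\Pi=0$ and let $z$ be arbitrary.

\emph{Construction of $\psi$.} For an active pair consider the functions $\omega=\chi_Je_{-y}$, where $y$ is a frequency of $\mathcal C$ and $J\subset I$ is a grid interval $l$ generations below $I$. Choose $g=\sum a_\omega\omega$ so as to minimize
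\[
\|R\|^2_{L^2(I)}+\kappa^2|I|\sum|a_\omega|^2,\qquad R=(1-\Pi)(f-g).
\]
The minimum is at most $|I|$, and $\int R\bar\omega=\kappa^2|I|a_\omega$. Hence $|a_\omega|\le1/\kappa$ and $|\int R\bar\omega|\le\kappa|I|$. Set $\psi=(1-\Pi)g$ and $be_{-z}=\Pi f$, so that $f=be_{-z}+\psi+R$ on $I$ and $|b|\le1$. We have
\begin{equation}\label{pos}
\int f\bar\psi=\|\psi\|_2^2+\kappa^2|I|\sum|a_\omega|^2\ge\|\psi\|_2^2,
\end{equation}
and so $\|\psi\|_2^2\le|I|$. For any interval $J\subset I$ and any frequency $y$ of $\mathcal C$, we use the Cauchy--Schwarz inequality on the two end pieces of $J$ to get
\[
\Big|\int_JRe_y\Big|\le2^{l+1}\kappa|I|+2(3\cdot2^{-l})^{1/2}|I|\le\tau|I| .
\]
Thus $(b,z,\psi)$ represents $f$ on the set of $y$ with $(I,y)\in\mathcal C$. Also $\psi$ is a combination of the $\omega$ whose coefficients have $\ell^1$ norm at most $H$.

\emph{Orthogonality.} Let $\psi,\psi'$ belong to distinct active pairs $(I,\mathcal C)$, $(I',\mathcal C')$ of one color, where $I'$ is $I$ or an ancestor of $I$. If $\mathcal C'\not\subset\mathcal C$, then $\|y-y'\|_I>\Lambda$ for all frequencies $y$ of $\mathcal C$ and $y'$ of $\mathcal C'$. By Lemma \ref{basic} and \eqref{hb},
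\begin{equation}\label{orth}
\Big|\int\psi\bar\psi'\Big|\lesssim H^2\Lambda^{-1/d}|I|=n^{-2}|I| .
\end{equation}
Otherwise $(I',\mathcal C')$ is a predecessor. By \eqref{heavy} and $L\ge l$, on $I$ the function $\psi'$ is a constant multiple of $e_{-z}$ up to an error $O(H/\Lambda)$. Since $\Pi\psi=0$ and $|\psi|\le H$, \eqref{orth} holds again.

Almost every point lies in the intervals of at most $n$ active pairs. So, if $\Sigma$ is the sum of $\|\psi\|_2^2$ over one color, \eqref{orth} gives $\|\sum\psi\|_2^2\le\Sigma+C|Q|$. By \eqref{pos}, $\Sigma\le|Q|^{1/2}(\Sigma+C|Q|)^{1/2}$, that is, $\Sigma\lesssim|Q|$. We sum over the colors and use the hypothesis to obtain \eqref{trunc}.
\end{proof}

We shall use packing bounds in the following way. If $\sum_{I\subset Q}\#\PP(I)|I|\le B|Q|$ for all $Q$, and $\Omega$ contains all $I$ with $\PP(I)\neq\emptyset$, then
\begin{equation}\label{layer}
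\sum_I\#\PP(I)\,|I|\inf_Iw\le B\int_\Omega w .
\end{equation}
To see this, apply the hypothesis to the maximal such $I$ with $\inf_Iw>s$, and integrate in $s$.

\subsection{The first family}
We may assume $f\ne0$. Let
\[
M_I=\sup_{I'\supset I}\langle|f|^{q_d}\rangle_{I'}^{1/q_d},
\]
where $I'$ runs over all intervals containing $I$. For $M\in2^{\mathbb Z}$ we say that $I$ has \emph{size} $M$ if $M/2<M_I\le M$. These intervals lie in $\Omega_M=\{\mathcal M(|f|^{q_d})>(M/2)^{q_d}\}$. Since $q>q_d$, the inequality of Fefferman and Stein \cite{FS}, namely $\int(\mathcal Mg)^rw\lesssim\int|g|^r\mathcal Mw$ for $r>1$, gives
\begin{equation}\label{fs}
\sum_MM^q\int_{\Omega_M}w\lesssim\int|f|^q\mathcal Mw .
\end{equation}

Fix a grid, a size $M$, and a dyadic number $\zeta\le1$. We go through the intervals $I$ of size $M$ in order of generation. Among the points at which $I$ is $(2d,\zeta M|I|)$--broad for $f$, we choose a maximal set $\PP(I)$ whose points are at $\|\cdot\|_I$--distance more than $C\zeta^{-\delta}$ from each other and from all points chosen for the ancestors of $I$. Here $C$ is a large constant.

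We apply Lemma \ref{pack} to $f/M$ with $\tau=\zeta/4$. Suppose that $(b,z,\psi)$ represents $f/M$ on $Y$ and that $y\in Y$. Either $b=0$ or $\|y-z\|_I>C\zeta^{-\delta}$. Since $N\delta\ge1$, Lemma \ref{count}$(b)$ and \eqref{rep} show that $I$ is $(d,\zeta|I|/2)$--broad for $\psi$ at $y$. By Lemma \ref{count}$(a)$,
\[
\#Y\lesssim\zeta^{-2d}\langle|\psi|^2\rangle_I^d\le\zeta^{-2d}\langle|\psi|^2\rangle_I .
\]
Hence \eqref{layer} holds with $B\lesssim\zeta^{-2d}\log^2(2/\zeta)$ and $\Omega=\Omega_M$.

The first family consists of the triples $(\zeta^{1-2\delta}M,I,y)$, $y\in\PP(I)$, for both grids and all $M,\zeta$. It satisfies \eqref{coef} by \eqref{fs}, because $q(1-2\delta)>2d$. Let $G(x)$ be the supremum in \eqref{dom} over this family. If $J\in\D$ is $(2d,v)$--broad for $f$ at $z$, then
\begin{equation}\label{G}
G(x)\gtrsim M_J\Big(\frac{v}{M_J|J|}\Big)^{1-\delta}h_J(x-z)\qquad\text{for all }x .
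\end{equation}
Indeed, let $M$ be the size of $J$ and take $\zeta\le v/(M|J|)<2\zeta$. By maximality there is a chosen pair $(I,y)$ with $I\supset J$ and $\|z-y\|_J\lesssim\zeta^{-\delta}$. If $J'\subset J$ and $\|x-z\|_{J'}\le1$, then $\|x-y\|_{J'}\lesssim\zeta^{-\delta}$. So $h_I(x-y)\gtrsim\zeta^\delta|J'|$ by \eqref{hb}.

\subsection{The remaining points}
Let $X=\{x:T_*f(x)>C_0G(x)\}$, where $C_0\ge1$ will be fixed in the last step. We multiply the coefficients of the first family by $C_0$. It remains to obtain \eqref{dom} on $X$, which we do by covering $X$ with Knapp boxes.

\emph{Two separated arcs.} Let $x\in X$ and $V=T_*f(x)$. Let $L_1$ be a shortest interval with $|\int_{L_1}fe_x|=V/4$. On any interval that is not longer than $L_1$ the integral is at most $V/4$ in modulus. For $k\ge0$ let $W_k^\pm$ be the set of points of $[0,1]$ to the right, respectively left, of $L_1$ at a distance between $2^k|L_1|$ and $2^{k+1}|L_1|$ from it. Then
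\[
\sum_{k,\pm}T_*(f\chi_{W_k^\pm})(x)\ge V-3V/4 .
\]
If $W_k^\pm\neq\emptyset$, choose $I\in\D$ containing $L_1$ and $W_k^\pm$ with $|I|\le18\cdot2^k|L_1|$. By the Cauchy--Schwarz inequality $V/4\le M_I(|I||L_1|)^{1/2}$, so $V/(M_I|I|)\le4\cdot2^{-k/2}$. Hence one of the terms in the sum is at least $cV(V/(M_I|I|))^\epsilon$. Thus we can assign to $x$ an interval $I\in\D$, of size $M$ say, a dyadic number $\eta\le4$, and intervals $L_1(x),L_2(x)\subset I$ at distance at least $|I|/18$, such that
\begin{equation}\label{two}
\eta M|I|<V\le2\eta M|I|,\qquad\Big|\int_{L_1}fe_x\Big|=\frac V4,\qquad\Big|\int_{L_2}fe_x\Big|\gtrsim\eta^\epsilon V .
\end{equation}

Fix the grid, $M$ and $\eta$. Let $X_I$ be the set of points assigned to $I$ and $\eta$, and from now on let $\PP(I)$ be a maximal $I$--separated subset of $X_I$. The second family consists of the triples $(2\eta M,I,y)$, $y\in\PP(I)$. It gives \eqref{dom} on $X$. By \eqref{eps}, \eqref{layer} and \eqref{fs}, it satisfies \eqref{coef} once we show that
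\begin{equation}\label{goal}
\sum_{I\subset Q}\#\PP(I)\,|I|\lesssim\theta^{-4d}\eta^{-(1+4\epsilon)q_d}\log^2(8/\eta)\,|Q|,\qquad\theta:=\eta^{4\epsilon/\delta}.
\end{equation}
By homogeneity we take $M=1$.

\emph{Good intervals.} Set $v=c\,\eta^{1+4\epsilon}|I|$ with a small $c$, and $u_J=v/|J|$. Suppose that $\langle|g|^2\rangle_I\le4$, $L\subset I$ and $|\int_Lge_x|\gtrsim\eta^{1+\epsilon}|I|$. The interval $J$ given by Lemma \ref{ends} satisfies $\eta^{1+\epsilon}|I|(|J|/|I|)^\epsilon\lesssim(|I||J|)^{1/2}$. Therefore
\begin{equation}\label{fact}
c\eta^3|I|\le|J|\le6|I|,\quad\text{and $J$ is $(3d,2v)$--broad for $g$ at $x$,}
\end{equation}
with witnesses in $L$.

We call $J\in\D$ \emph{good} for $I$ if it meets $I$, has length as in \eqref{fact}, and is $(2d,v)$--broad for $f$ at some $x\in X_I$. Then \eqref{G} with $z=x$ gives
\[
v(M_J|J|/v)^\delta\lesssim G(x)\le V\lesssim\eta^{-4\epsilon}v,
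\]
so $M_J|J|\lesssim v/\theta$. Also $M_J\gtrsim M_I\gtrsim1$. Hence
\begin{equation}\label{good}
\theta\lesssim u_J\le\langle|f|\rangle_J,
\end{equation}
and by Lemma \ref{count}$(a)$ the points at which a good $J$ is $(2d,v)$--broad for $f$ are covered by $O(\theta^{-2d})$ translates of $J^*$.

Since $M_I\le1$, \eqref{good} shows that the number of good $J$ with $u_J\sim u$ is at most $C\min(1,u^{-q_d})\,u|I|/v$. As $s_2+1<q_d$, summation over dyadic $u$ gives
\[
\sum_{J\text{ good}}(|I|/|J|)^{s_2}\lesssim(|I|/v)^{s_2+1}.
\]
By \eqref{two} and \eqref{fact}, for each $x\in X_I$ there is a good interval which meets $L_2(x)$ and is $(2d,v)$--broad for $f$ at $x$. We combine these facts with Lemma \ref{basic}$(b)$. For any $J$ with $|J|\le6|I|$ and any $y$ we obtain
\begin{equation}\label{box}
|I|\,\#\{x\in\PP(I)\cap(y+J^*):L_1(x)\cap J\ne\emptyset\}\lesssim D\,u_J^{s_1+1}|J|,
\end{equation}
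where $D=\theta^{-2d}(|I|/v)^{q_d}\sim\theta^{-2d}\eta^{-(1+4\epsilon)q_d}$ does not depend on $I$.

\emph{Points where $f$ has a spike.} Let $\PP'(I)$ consist of the $x\in\PP(I)$ for which some good $J$ with $u_J>10$ meets $L_1(x)$ and is $(2d,v)$--broad for $f$ at $x$. By \eqref{box},
\[
\#\PP'(I)\,|I|\lesssim\theta^{-2d}D\sum_{J\text{ good for }I,\ u_J>10}u_J^{s_1+1}|J| .
\]
We sum over $I\subset Q$, where we may assume $M_Q\le1$ by passing to maximal intervals. A fixed $J$ occurs for $O(1)$ intervals $I$ in each generation, and $u_J$ is proportional to $|I|$. So by \eqref{good} its total contribution to the sums on the right is $O(\langle|f|\rangle_J^{s_1+1}|J|)=O(\int_J|f|^{q_d})$.

Suppose that $J$ occurs for $I$ and meets another interval $J'$ that occurs. Then $|J'|<|I|$. Otherwise $I\cup J\cup J'$ would be an interval of length at most $8|J'|$ on which $|f|$ has mean greater than $1$, contrary to $M_I\le1$. So $|J'|\lesssim\eta^{-3}|J|$, and the intervals that occur have overlap $O(\log(8/\eta))$. They lie in $13Q\cap[0,1]$, where the integral of $|f|^{q_d}$ is $O(|Q|)$. This proves \eqref{goal} for $\PP'$.

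\emph{The other points.} We apply Lemma \ref{pack} to the sets $\PP(I)\setminus\PP'(I)$ with $\tau=v/((C_1+1)|I|)$, where $C_1$ is a large constant. Suppose that $(b,z,\psi)$ represents $f$ on $Y$. It is enough to show that
\begin{equation}\label{last}
\#Y\,|I|\lesssim\theta^{-2d}D\|\psi\|_2^2 .
\end{equation}
If $|b|\le C_1\tau$, we replace $b$ by $0$. If $C_1\tau<|b|\le C_1\langle|\psi|^2\rangle_I^{1/2}$, we replace $\psi$ by $\psi+b\chi_Ie_{-z}$ and $b$ by $0$; this increases $\|\psi\|_2$ by at most a constant factor. In the remaining case, \eqref{rep} with $y=z$ gives
\[
\int f\phi e_z=b\int\phi+O(|b||I|/C_1)
\]
for the functions $\phi$ in the definition of $S_f(J,z)$, $J\subset I$. So $I$ is $(2d,c|b||I|)$--broad for $f$ at $z$, and \eqref{G} applies. In all cases we now have \eqref{rep} with $v$ on the right side, and
\begin{equation}\label{model}
|b|^{1-\delta}h_I(x-z)\lesssim G(x).
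\end{equation}

Let $g=f-be_{-z}$ and $x\in Y$. By Lemma \ref{basic}$(a)$, \eqref{two} and \eqref{model}, we have $|\int_{L_1(x)}ge_x|\ge V/8$ if $C_0$ is large enough. This fixes $C_0$. Let $J=J(x)$ be given by \eqref{fact} with $L=L_1(x)$. By \eqref{rep}, $J$ is $(3d,v)$--broad for $\psi$ at $x$.

If $J$ is $(2d,v)$--broad for $f$ at $x$, then it is good, and $u_J\le10$ since $x\notin\PP'(I)$. If it is not, more than $d$ of its witnesses satisfy $|b|S_{e_{-z}}(J_i,x)\ge v$. Lemma \ref{count}$(b)$ then gives
\[
u_J\lesssim|b|(1+\|x-z\|_J)^{-N}.
\]
The witnesses lie in $I$, so \eqref{hb} gives $h_I(x-z)\gtrsim|J|(u_J/|b|)^{1/N}\gtrsim|J|(u_J/|b|)^{1-\delta}$. By \eqref{model}, $vu_J^{-\delta}\lesssim G(x)\lesssim\eta^{-4\epsilon}v$. Hence $u_J\gtrsim\theta$ and $\|x-z\|_J\lesssim\theta^{-1}$.

In both cases $\theta\lesssim u_J\lesssim1$, and the points $x\in Y$ with $J(x)=J$ are covered by $O(\theta^{-2d})$ translates of $J^*$. By Lemma \ref{count}$(a)$, applied to $\psi$, they are also covered by $O(\theta^{-2d}\langle|\psi|^2\rangle_J^d)$ translates. The smaller of these two numbers is $O(\theta^{-2d}\langle|\psi|^2\rangle_J)$. Thus \eqref{box} yields
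\[
\#Y\,|I|\lesssim\theta^{-2d}D\sum_{J\in\D:\,u_J\lesssim1}u_J^{s_1+1}\int_J|\psi|^2\lesssim\theta^{-2d}D\|\psi\|_2^2 .
\]
This proves \eqref{last}, hence \eqref{goal} and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{meas} and Theorem \ref{appl}}

\begin{proof}[Proof of Theorem \ref{meas}]
By \eqref{dom},
\[
\int(T_*f)^qd\mu\le\sum_\nu a_\nu^q\int h_{I_\nu}(x-y_\nu)^qd\mu(x)\le\sum_\nu a_\nu^q|I_\nu|\inf_{I_\nu}\mathcal N_q\mu .
\]
So \eqref{stein} follows from \eqref{coef}. Together with Lemma \ref{basic}$(a)$ it gives \eqref{strong}.

For $0<\ell<|I|$ divide $I$ into equal intervals $J$ of length between $\ell/3$ and $\ell/2$. The set $\{h_I>\ell\}$ lies in the union of the $J^*$, so $\mu\{h_I(\cdot-y)>\ell\}\lesssim K_q(\mu)|I|\ell^{-q}$. Hence
\[
\mu\{T_*f>s\}\le\sum_\nu\mu\{a_\nu h_{I_\nu}(\cdot-y_\nu)>s\}\lesssim K_q(\mu)s^{-q}\|f\|_q^q .
\]
The lower bound in \eqref{weak} holds because $|T(\chi_Ie_{-y})|\ge|I|/2$ on $y+I^*$.
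\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Let $\mathbf u_1(t),\dots,\mathbf u_d(t)$ be the Frenet frame of $\gamma$. If $J$ has center $t_J$ and length $r$, then by \eqref{dd} the set $y+\lambda^{-1}J^*$ lies in a box $R_J$ centered at $y$ with side $C\lambda^{-1}r^{-k}$ in the direction $\mathbf u_k(t_J)$.

For $(i)$ we cover $R_J$ by cubes of side $\lambda^{-1}r^{-k}$, $k=d+1-\lceil\alpha\rceil$. This gives $\mu(R_J)\lesssim\lambda^{-\alpha}r^{-\beta(\alpha)}$. We apply \eqref{weak} to the image of $\mu$ under $x\mapsto\lambda x$, and then use Marcinkiewicz interpolation with the $L^1$--$L^\infty$ bound.

For $(ii)$ note that $q=(d^2+d)/2>q_d$ when $d\ge4$. We may assume that $\gamma$ is so short that $|\mathbf u_1(t)\wedge\mathbf u_1(t')|\sim|t-t'|$. Let $\sigma$ be the surface measure and $\mathbf n$ a unit normal of $S$. We have $h_I^q\lesssim\sum|J|^q\chi_{J^*}$, where $J$ runs over the intervals obtained from $I$ by repeated bisection. By \eqref{strong} it suffices to show that
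\begin{equation}\label{surf}
\sum_J|J|^q\sigma(R_J)\lesssim\lambda^{1-d}|I|
\end{equation}
for each $y$. Consider the $n=|I|/r$ intervals of length $r$. The boxes $R_J$ have length about $L=\lambda^{-1}r^{-d}$, and their largest face has area about $F=\lambda^{1-d}r^{1-q}$. The measure $\sigma$ of any box is at most a constant times the area of its largest face. We claim that, for a small $c>0$,
\begin{equation}\label{scale}
\sum_{|J|=r}\sigma(R_J)\lesssim\begin{cases}Fn/L,&L>c,\\ Fn^{1/2},&L\le c.\end{cases}
\end{equation}
Since $r^qFn=\lambda^{1-d}|I|$, this gives \eqref{surf} on summing over $r$.

The first case holds because $S$ is bounded, so that we may shorten the longest side of $R_J$ to $O(1)$. (If all the other sides exceed $1$, then $F/L\gtrsim1\gtrsim\sigma(S)$.)

Let $L\le c$. The area formula and the hypothesis on lines give
\[
\int_{R_J}|\mathbf n\cdot\mathbf u_k(t_J)|\,d\sigma\lesssim Fr^{k-1}.
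\]
So the points of $S\cap R_J$ at which $|\mathbf n\wedge\mathbf u_1(t_J)|>rn^{1/2}$ have measure $O(Fn^{-1/2})$. They contribute $O(Fn^{1/2})$ to \eqref{scale}. Call the other points aligned. We cut each $R_J$ perpendicularly to $\mathbf u_d(t_J)$ into $O(1/r)$ consecutive slices of thickness $Lr$. Each has diameter $O(Lr)$ and measure $O(Fr)$. Suppose that the $i$--th slices of $R_J$ and $R_{J'}$ both contain aligned points. These points are at distance $O(L|t_J-t_{J'}|+Lr)$. The tangent plane of $S$ is a Lipschitz function of the point, so
\[
|t_J-t_{J'}|\lesssim rn^{1/2}+L|t_J-t_{J'}| .
\]
If $c$ is small, it follows that for each $i$ only $O(n^{1/2})$ of the $i$--th slices contain aligned points. Hence the aligned points also contribute $O(Fn^{1/2})$.
\end{proof}

\section{Proof of Proposition \ref{counter}}

We identify $x$ with the polynomial $P=x\cdot\gamma'$ of degree less than $d$, and define $\|\cdot\|_J$ and $J^*$ for all bounded intervals $J\subset\R$. With $d_i,s_i$ as in Section 2, the hypothesis reads $1<q-1<s_2\le s_1$.

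For each $n\ge0$ we construct a measure $\mu$ of finite mass $m>0$ and finite families $\mathcal J_1,\dots,\mathcal J_n$ of pairs $(J,y)$. All the intervals will be disjoint subsets of $[0,\infty)$, and the following will hold with $C_*$ independent of $n$.
\begin{enumerate}
\item $\sum_{(J,y)\in\mathcal J_l}|J|^{1-q}=m$ for each $l$.
\item For $\mu$--almost every $x$ and each $l$, some $(J,y)\in\mathcal J_l$ has $\|x-y\|_J\le1-2^{-n}$.
\item $\mu(y+J^*)\le(C_*-2^{-n})|J|^{1-q}$ for all $y$ and all $J\subset\R$.
\end{enumerate}
These properties are preserved by a dilation $t\mapsto rt$, if we transform the polynomials accordingly and multiply the measure by $r^{1-q}$.

Given such data, we dilate the intervals into $[0,1]$ and set $f=\sum\pm|J|^{-1}\chi_Je_{-y}$, summing over all pairs with independent random signs. By (1), $\|f\|_q^q=nm$. By (2), for almost every $x$ at least $n$ terms of $Tf(x)$ have modulus at least $1/2$. The Paley--Zygmund inequality and Fubini's theorem give signs with $\mu\{|Tf|\ge cn^{1/2}\}\ge cm$. So the weak type norm is at least $cn^{1/2-1/q}$, while $K_q(\mu)\le C_*$. This proves the first assertion. The second follows because \eqref{weak} was deduced from the conclusion of Theorem \ref{main} alone.

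For $n=0$ we take Lebesgue measure on the unit ball. Suppose that the data for $n$ are given, and dilate the intervals into $[0,2^{-n}]$. Let $K$ be a large integer and define $\ell\ge1$ by $K\ell^{1-q}=m$. With $R\ge\ell^{d+1}$ to be chosen, set $t_i=2^iR$ and $J_i=[t_i,t_i+\ell]$ for $1\le i\le K$. Let $\nu_i$ be normalized Lebesgue measure on the box
\[
B_i=\{P:|P^{(l)}(0)|\le c\ \text{ for }0\le l<d_2,\quad|P^{(l)}(t_i)|\le c\ell^{-l-1}\ \text{ for }0\le l<d_1\}.
\]
For $P\in B_i$, Hermite interpolation shows that the coefficients of the polynomial $t\mapsto t_iP(t_it)$ are bounded by
\[
Cc\max\big(t_i^{d_2},(t_i/\ell)^{d_1}\big)\le Cc\min\big(t_i^{d_2+1},(t_i/\ell)^{d_1+1}\big).
\]
So the inequalities defining $B_i$ hold for all $l<d$, with $Cc$ in place of $c$. If $c$ is small, then
\begin{equation}\label{cont}
\|P\|_{[0,1]}\le1/2,\qquad\|P\|_{J_i}\le1/2\qquad(P\in B_i).
\end{equation}

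Next we show that
\begin{align}
\nu_i(y+J^*)&\lesssim|J|^{-s_2}\quad\text{if }J\cap[\tfrac34t_i,\tfrac54t_i]=\emptyset,\label{sp1}\\
\nu_i(y+J^*)&\lesssim\min\big(1,(\ell/|J|)^{s_2}\big)\quad\text{for all }J.\label{sp2}
\end{align}
For \eqref{sp1} we fix the $d_1$ coordinates at $t_i$. The difference of two points of $y+J^*$ in such a slice has the form $(1-t/t_i)^{d_1}U(t)$, where $\deg U<d_2$ and $|U|\lesssim|J|^{-1}$ on $J$. The set of these $U$ has measure $O(|J|^{-s_2})$. The map from $(U^{(l)}(0))_{l<d_2}$ to the $d_2$ coordinates at $0$ has determinant one, so \eqref{sp1} follows. In the same way, using $(t/t_i)^{d_2}U(t)$ with $\deg U<d_1$, we get $\nu_i(y+J^*)\lesssim(\ell/|J|)^{s_1}$ if $J\subset[t_i/2,\infty)$. One half of any $J$ lies on one side of $t_i/2$, and this gives \eqref{sp2}.

Let $y_1,\dots,y_K$ be independent random points with law $\mu/m$. We set
\[
\mu'=\frac mK\sum_{i=1}^K\nu_i(\cdot-y_i),\qquad\mathcal J_{n+1}=\{(J_i,y_i):1\le i\le K\}.
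\]
Then (1) holds, and by \eqref{cont} so does (2) for $n+1$, almost surely. It remains to arrange (3).

An interval with $|J|\le R$ meets at most two of the intervals $[\frac34t_i,\frac54t_i]$. So
\[
\mu'(y+J^*)\lesssim m|J|^{-s_2}+\ell^{1-q}\min\big(1,(\ell/|J|)^{s_2}\big)\lesssim|J|^{1-q},\qquad L_0\le|J|\le R,
\]
where $L_0=m^{1/(s_2+1-q)}$. For $|J|>R$, \eqref{sp2} gives $\mu'(y+J^*)\lesssim m(\ell/|J|)^{s_2}\le|J|^{1-q}$ if $R$ is large enough in terms of $K$ and $m$. The implicit constants depend only on $d$ and $q$, and we take $C_*-1$ larger than them.

Finally let $|J|\le L_0$. The expectation of $\mu'$ is an average of translates of $\mu$, so it satisfies (3). The sets $y+J^*$ belong to a semialgebraic family, which has finite Vapnik--Chervonenkis dimension. For such a family, the empirical measure of $K$ independent points differs from its expectation by $O(K^{-1/2})$ in the mean, uniformly over the family (see \cite[Sections 2.3, 2.6, 2.14]{VW}; the symmetrization argument does not require identical laws). We apply this to the points $y_i+P_i$, with independent $P_i$ of law $\nu_i$, and average over the $P_i$. By Jensen's inequality,
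\[
\mathbb E\sup_{y,J}\big|\mu'(y+J^*)-\mathbb E\mu'(y+J^*)\big|\lesssim mK^{-1/2}.
\]
For large $K$ some choice of the $y_i$ therefore makes the supremum smaller than $2^{-n-1}L_0^{1-q}$. This gives (3) for $n+1$ and completes the construction. \qed

\end{document}
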